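\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,float}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Jt}{{\tt J}}
\newcommand{\Ht}{{\tt H}}
\newcommand{\Gt}{{\tt G}}
\newcommand{\Pt}{{\tt P}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fii}{\mathfrak i}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\sO}{\mathsf O}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sE}{\mathsf E}
\DeclareMathOperator{\tr}{tr}
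\DeclareMathOperator{\ad}{ad}

\title{Three-dimensional Kinematical Spin-$N$ Algebras\\ and Their Chern--Simons Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify, for every $N$, the kinematical In\"on\"u--Wigner contraction procedures of the three-dimensional spin-$N$ algebras $\fsl(N,\R)\oplus\fsl(N,\R)$ and $\fsl(N,\C)$. In the de Sitter case the subalgebra that is kept fixed is assumed to be reductive, which holds in particular under time-reversal invariance. The answer consists of a few infinite families, with sporadic cases only at $N=4$ and $N=7$. For $N=3$ it enlarges the known list of 17 procedures to 25 and adds procedures that break time reversal. We also determine which contractions admit an invariant metric, and hence a nondegenerate Chern--Simons action. For each $N\ge3$ exactly four procedures do, and a sequence of time-reversal invariant contractions does if and only if it uses only these four.
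\end{abstract}

\section{Introduction}

The Poincar\'e, Galilei and Carroll algebras, together with their counterparts at nonzero cosmological constant, all descend from the (A)dS algebras. Bacry and L\'evy-Leblond \cite{BLL} showed that they are reached by combining four In\"on\"u--Wigner (IW) contraction procedures \cite{IW}. In three dimensions gravity can be coupled to fields of spins $3,\dots,N$ by a Chern--Simons action \cite{HR,CFPT}. One may therefore ask which non- and ultra-relativistic limits such higher spin theories possess.

Bergshoeff, Grumiller, Prohazka and Rosseel \cite{BGPR} took up this question for $N=3$. They listed 17 contraction procedures. They also found that the resulting spin-3 Carroll algebras have an invariant metric, whereas the Galilei ones must first be extended. These results are reviewed in \cite{Prohazka,PR}. Later work obtained larger spin-3 algebras by expansion methods \cite{CHR,CPS} and analyzed invariant metrics for spin 2 \cite{AF,MPS}. Particular contractions of the algebras with more spins have been studied as well, notably the flat limit \cite{CP}, which for spin 3 goes back to \cite{flat1,flat2}. The classification for general $N$ was proposed in \cite{BGPR}. To our knowledge it has not been carried out for any $N>3$.

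The difficulty is that the structure constants are products of $3j$ and $6j$ symbols. These have infinitely many accidental zeros, each of which could allow an unexpected set of generators to close. Racah's $G_2\subset\fsl(7)$ \cite{Racah} arises in this way. If the subalgebra contains the principal $\fsl(2)$, the possibilities are known from Dynkin's work \cite{Dynkin}. In a non-relativistic contraction it does not, and his result is not available.

In this paper we solve the problem for all $N$. The main step is to find all Lie subalgebras of $\fsl(N,\C)$ that are spanned by spherical tensor operators, contain the rotation generator and are closed under taking adjoints. One of the resulting families is familiar from the fuzzy orbifolds of Martin \cite{Martin}, who considered associative subalgebras. The accidental zeros are controlled by showing that three particular structure constants cannot vanish together.

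Section \ref{sec:alg} states the classification. Section \ref{sec:CS} decides which contracted algebras have a Chern--Simons action. Section \ref{sec:three} specializes to spin 3 and compares with \cite{BGPR}, and section \ref{sec:disc} contains our conclusions. The appendices fix conventions and prove the classification.

\section{Kinematical Spin-$N$ Algebras}\label{sec:alg}

\subsection{AdS$_3$ and dS$_3$ Spin-$N$ Algebras}

Let $N\ge2$ and $\fa=\fsl(N,\C)$, with principal $\fsl_2$ spanned by $L_0,L_\pm$. A basis of $\fa$ is given by the tensor operators $T^l_m$, with $1\le l\le N-1$ and $|m|\le l$ (see appendix \ref{app:conv}). They belong to the field of spin $l+1$ and obey $[L_0,T^l_m]=mT^l_m$. We call $m$ the degree and write $\fa_m$ for the subspace of degree $m$. The map
\begin{equation}
\tau(T^l_m)=(-1)^{l+1}T^l_m
\end{equation}
is an automorphism of $\fa$.

Let $\fa_\R\cong\fsl(N,\R)$ be the real form in which the principal subalgebra becomes the Lorentz algebra $\fso(2,1)$, with rotation generator $iL_0$. The spin-$N$ algebra is
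\begin{equation}
\fg=\fa_\R\otimes\R[\omega],\qquad \omega^2=+1\ \text{(AdS)},\qquad \omega^2=-1\ \text{(dS)}.
\end{equation}
Thus $\fg$ is $\fsl(N,\R)\oplus\fsl(N,\R)$ or $\fsl(N,\C)$, respectively. The generalized rotations are $X\otimes1$ and the generalized translations are $X\otimes\omega$. In both cases $\fg_\C=\fa\oplus\fa$, and up to factors these generators become
\begin{equation}
\Jt^l_m=(T^l_m,T^l_m),\qquad \Pt^l_m=(T^l_m,-T^l_m).
\end{equation}
For $m=0$ we rescale them to be real. The spin-2 part $l=1$ is spanned by the rotation $\Jt\propto\Jt^1_0$, the Hamiltonian $\Ht\propto\Pt^1_0$, the boosts $\Gt_a$ and the translations $\Pt_a$. The algebra $\fg$ has the invariant metric
\begin{equation}\label{metric}
\langle X\otimes1,Y\otimes\omega\rangle=\tr XY,\qquad
\langle X\otimes1,Y\otimes1\rangle=\langle X\otimes\omega,Y\otimes\omega\rangle=0 .
\end{equation}
Here and below, an invariant metric is a nondegenerate invariant symmetric bilinear form.

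\subsection{Classification of the Contraction Procedures}

As in \cite{BGPR}, an IW contraction procedure is a choice of a subalgebra $\fh\subset\fg$. Rescaling a complement $\fii$ and taking the limit gives $\fh\ltimes\fii$, with abelian ideal $\fii\cong\fg/\fh$. We call $\fh$ \emph{kinematical} if it is spanned by generators of definite spin and its spin-2 part is one of the four subalgebras of \cite{BLL}:
\begin{center}
\begin{tabular}{cccc}
\toprule
space-time & speed-time & speed-space & general\\ \midrule
$\{\Jt,\Gt_a\}$ & $\{\Jt,\Pt_a\}$ & $\{\Jt,\Ht\}$ & $\{\Jt\}$\\
\bottomrule
\end{tabular}
\end{center}
We put no condition on the commutators of the higher spin generators, since such a condition would only delete entries from our list.

We call $\fh$ \emph{aligned} if $\fh_\C$ is spanned by some of the $\Jt^l_m$ and $\Pt^l_m$. This is the same as invariance under $\omega\to-\omega$. Since time reversal is this map followed by a rotation through $\pi$, the aligned procedures are the time-reversal invariant ones. All procedures listed in \cite{BGPR} are aligned.

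The building blocks of the classification are certain subalgebras $\fc\subset\fa$, which we call \emph{cores}. They are defined in table \ref{tab:cores}. Table \ref{tab:Z} gives for each core a set $Z(\fc)\subset\{2,\dots,N-1\}$. As we shall prove, it labels the $T^L_0$ that commute with $\fc$. The core $\sB^+_1$ is $\fso(N)$ for odd $N$ and $\mathfrak{sp}(N)$ for even $N$. The core $\sB_1^-$ is a copy of $\fso(N)$ that does not contain $L_\pm$, and $\sE_{\{1,\dots,5\}}$ is $G_2$.

\begin{table}[H]
\centering
\begin{tabular}{llll}
\toprule
Core & Range & $T^l_m\in\fc$ with $m\ne0$ & $T^L_0\in\fc$\\ \midrule
$\sO$ & & none & $L=1$\\
$\sA_n$ & $1\le n\le N-1$ & $m=rn$, all $l$ & $L\notin Z(\fc)$\\
$\sB^\epsilon_n$ & $1\le n\le N-2$, $\epsilon=\pm$ & $m=rn$, $(-1)^{l+1}=\epsilon^r$ & odd $L\notin Z(\fc)$\\
$\fsl_2$ & $N\ge4$ & $l=1$ & $L=1$\\ \midrule
$\sC$ & $N=4$ & $m=\pm1$, $l=2$ & $L=1,3$\\
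$\sC$ & $N=7$ & $m=\pm2$, $l=3,5$ & $L=1,3,5$\\
$\sE_M$ & $N=7$ & $|m|\in M$, $l\in\{1,5\}$ & $L=1,5$\\
\bottomrule
\end{tabular}
\caption{The cores. Here $r$ runs over the nonzero integers, and $M$ is one of $\{1,\dots,5\}$, $\{2\}$, $\{3\}$, $\{2,4\}$.}\label{tab:cores}
\end{table}

\begin{table}[H]
\centering
\begin{tabular}{ll}
\toprule
Core & $L\in\{2,\dots,N-1\}$ belongs to $Z(\fc)$ if and only if\\ \midrule
$\sO$ & always\\
$\sA_{N-1}$ & $L$ is even\\
$\sA_{N-2}$, $\sB^\pm_{N-2}$ & $L$ is odd and $L(L+1)=2N-2$\\
$\sA_{N-3}$, $\sB^\epsilon_{N-3}$ with $\epsilon=(-1)^N$ & $L$ is even and $L(L+1)=4N-6$\\
$\sB^\epsilon_{N-3}$ with $\epsilon=(-1)^{N-1}$ & $L$ is even and $L(L+1)=4N-6$, or\\
 & $L$ is odd and $L(L+1)\in\{2N-4,2N-2\}$\\
all others & never\\
\bottomrule
\end{tabular}
\caption{The sets $Z(\fc)$.}\label{tab:Z}
\end{table}

We also need some automorphisms of the cores. For $\fc\neq\sO$ let $n$ be the lowest positive degree in $\fc$. For $\gamma\in\C^*$ let $R_\gamma$ multiply the generators of degree $rn$ by $\gamma^r$. The \emph{twists} of $\fc$ are:
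\begin{itemize}
\item the identity, for $\sO$;
\item the maps $R_\gamma$ and $\tau R_\gamma$, for $\sA_n$ with $n\le N-2$;
\item the maps that multiply degrees $0,\pm n,\pm2n$ by $1,\gamma^{\pm1},\gamma'^{\pm1}$, with $\gamma,\gamma'\in\C^*$ independent, for the three \emph{special} cores: $\sB^-_1$ at $N=4$, and $\sB^+_2$ and $\sE_{\{2,4\}}$ at $N=7$;
\item the maps $R_\gamma$, for every other core.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $N\ge2$. The kinematical subalgebras for AdS, and the reductive kinematical subalgebras for dS, are exactly the following, and each occurs once.
\begin{enumerate}
\item[(I)] Speed-space procedures:
\[
\fh_\C=\fc_+\oplus\fc_-\oplus\fz_\C ,
\]
where $\fc_+$ and $\fc_-$ are cores in the two summands of $\fa\oplus\fa$ that do not contain $L_\pm$. For dS one must have $\fc_+=\fc_-$.
\item[(II)] Space-time, speed-time and general procedures:
\[
\fh_\C=\{(X,\varphi X):X\in\fc\}\oplus\fz_\C ,
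\]
where $\fc$ is a core and $\varphi$ is a twist. The parameters of $\varphi$ have modulus one for AdS and are real for dS. If $\fc$ contains $L_\pm$, then $\gamma=1$ (space-time) or $\gamma=-1$ (speed-time). Otherwise the procedure is general.
\end{enumerate}
In both cases $\fz=\bigoplus_{L\ge2}\fz_L$, and we put $\fc_\pm=\fc$ in case (II). If $L$ lies in both $Z(\fc_+)$ and $Z(\fc_-)$, then $\fz_L$ is any real subspace of $\mathrm{span}\{\Jt^L_0,\Pt^L_0\}$. If $L$ lies only in $Z(\fc_\pm)$, then $\fz_L$ is $0$ or $\R(\Jt^L_0\pm\Pt^L_0)$. Otherwise $\fz_L=0$.

For dS, reductivity is automatic if $\fh$ is aligned or is of space-time or speed-time type.
\end{theorem}

The proof occupies appendix \ref{app:proof}. Its main part is the following statement about a single copy of $\fsl(N,\C)$. Call a subalgebra $\fk\subset\fa$ \emph{monomial} if it is spanned by tensor operators, contains $L_0$, and contains $T^l_{-m}$ whenever it contains $T^l_m$.

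\begin{proposition}\label{prop}
The monomial subalgebras of $\fsl(N,\C)$ are exactly the algebras $\fc\oplus\mathrm{span}\{T^L_0:L\in Z'\}$, where $\fc$ is a core and $Z'\subset Z(\fc)$. The $T^L_0$ with $L\in Z(\fc)$ commute with $\fc$.
\end{proposition}

A subalgebra in theorem \ref{thm:main} is aligned precisely when $\fc_+=\fc_-$, the twist has parameters $\pm1$, and each $\fz_L$ is spanned by a subset of $\{\Jt^L_0,\Pt^L_0\}$. This gives a count.

\begin{corollary}\label{cor}
For both AdS and dS, the number of aligned kinematical contraction procedures is
\begin{equation}
\sum_{\fc}\big(\delta(\fc)+s(\fc)\big)\,4^{|Z(\fc)|}.
\end{equation}
Here $s(\fc)=0$ if $L_\pm\in\fc$ and $s(\fc)=1$ otherwise. The number $\delta(\fc)$ is $1$ for $\sO$, is $4$ for the special cores and for $\sA_n$ with $n\le N-2$, and is $2$ for all other cores.
\end{corollary}

For $N=2,3,4,5$ the sum is $4$, $29$, $71$, $209$. The first value reproduces \cite{BLL}. Note that we count procedures, and that different procedures can give isomorphic algebras.

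\section{Spin-$N$ Chern--Simons Theories}\label{sec:CS}

A Lie algebra with an invariant metric defines the action
\begin{equation}
S[A]=\int\Big\langle A,\,dA+\tfrac13[A,A]\Big\rangle ,
\end{equation}
in which every field has a kinetic term. We now decide which contracted algebras have such a metric. We allow any invariant metric on the contracted algebra, whether or not it is a limit of one on $\fg$.

Contractions are composed as in \cite{BGPR}. Let $\fh_1,\dots,\fh_r$ be aligned. Give a generator $X$ the weight $w_k(X)=0$ if $X\in\fh_k$ and $w_k(X)=1$ otherwise. The sequential contraction keeps the component of $[X,Y]$ along a generator $W$ if and only if $w_k(W)=w_k(X)+w_k(Y)$ for all $k$.

Four procedures play a distinguished role. They are those of type (II) with core $\sA_1=\fa$:
\begin{equation}\label{four}
(\fh_{\kappa,\gamma})_\C=\{(X,\tau^\kappa R_\gamma X):X\in\fa\},\qquad \kappa=0,1,\quad\gamma=\pm1 .
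\end{equation}
Thus $\fh_{\kappa,\gamma}$ contains $\Jt^l_m$ if $(-1)^{\kappa(l+1)}\gamma^m=1$, and contains $\Pt^l_m$ otherwise. For $N=2$ the label $\kappa$ is redundant.

\begin{theorem}\label{thm:CS}
Let $\hat\fg$ be obtained from $\fg$ by one kinematical contraction, not necessarily reductive, or by a sequence of aligned kinematical contractions. Then $\hat\fg$ admits an invariant metric if and only if every subalgebra used is one of the $\fh_{\kappa,\gamma}$. In that case \eqref{metric} is such a metric.
\end{theorem}

\begin{proof}
Suppose that only the subalgebras \eqref{four} are used. Each of them contains exactly one of $\Jt^l_m$ and $\Pt^l_m$, and the choice is the same for $m$ and $-m$. Hence $w_k(X)+w_k(Y)=1$ whenever two generators have $\langle X,Y\rangle\neq0$. It follows that $\langle[X,Y],W\rangle$ keeps its value under the contraction if $w_k(X)+w_k(Y)+w_k(W)=1$ for all $k$, and becomes zero otherwise. This condition is symmetric in $X,Y,W$. The expression therefore stays totally antisymmetric, so \eqref{metric} stays invariant.

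Conversely, let $\hat\fg$ have an invariant metric and let $\fh$ be one of the subalgebras used. The generators rescaled in that step span an abelian ideal $\fii$ of $\hat\fg$. Complexify and decompose by degree. For $m\neq0$ the spaces $\hat\fg_m$ and $\hat\fg_{-m}$ have dimension $2(N-|m|)$ and are dually paired by the metric. For $X\in\fii_m$ and $Y\in\fii_{-m}$ we have
\[
im\langle X,Y\rangle=\langle[\Jt,X],Y\rangle=\langle\Jt,[X,Y]\rangle=0 .
\]
Reality gives $\dim\fii_m=\dim\fii_{-m}$, so each is at most $N-|m|$. Therefore
\begin{equation}\label{half}
\dim\fh_m\ge N-|m|\qquad\text{for }0<|m|\le N-1 .
\end{equation}
If $\fh$ is of space-time or speed-time type, theorem \ref{thm:main} applies. Then \eqref{half} with $m=1$ forces the core to be $\sA_1$, as required.

In the other two cases $\fh_1$ has no spin-2 part. Only the $N-2$ values $l\ge2$ contribute to it, so by \eqref{half} there is an $l$ with $\Jt^l_1,\Pt^l_1\in\fh_\C$. By reality $\Jt^l_{-1},\Pt^l_{-1}\in\fh_\C$ as well. The commutator of $(T^l_1,0)$ and $(T^l_{-1},0)$ has a component along $(L_0,0)$, so $\Ht\in\fh$. Consequently $\fh_m=(\fk_+)_m\oplus(\fk_-)_m$ for $m\ne0$, where $\fk_\pm$ are the two projections of $\fh_\C$.

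Each $\fk_\pm\cap\fk_\pm^\dagger$ is a monomial subalgebra that contains $T^l_1$ but not $L_+$. By proposition \ref{prop} it is $\sB^-_1$ or, for $N=4$, possibly $\sC$. If $N=4$, both contain $T^3_0$. Then $T^3_1\notin\fk_\pm$, since $[T^3_0,T^3_1]$ has a component along $L_+$ by \eqref{band}. This gives $\dim\fh_1\le2$, contradicting \eqref{half}.

If $N\ne4$, then $\fk_\pm$ contains $\sB_1^-=\fso(N)$. This is a maximal subalgebra of $\fa$, because the quotient is the irreducible module of traceless symmetric tensors. Hence $\fk_\pm=\sB^-_1$. But $\sB^-_1$ has no generator of degree $N-1$, which again contradicts \eqref{half}.
\end{proof}

A Galilei, Newton--Hooke, para-Galilei or static spin-2 part can only be reached with a speed-space or general step. So for no $N$ does any algebra of these types covered by theorem \ref{thm:CS} have an invariant metric. An extension, such as the double extension \cite{MR} used in \cite{BGPR}, is always needed.

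A Carroll spin-2 part requires both a space-time and a speed-time step. For $N\ge3$ there are thus exactly nine sets of aligned procedures that give a spin-$N$ Carroll theory with a nondegenerate action. They consist of a nonempty subset of $\{\fh_{0,1},\fh_{1,1}\}$ together with a nonempty subset of $\{\fh_{0,-1},\fh_{1,-1}\}$. The four sets with two elements generalize the spin-3 Carroll algebras of \cite{BGPR}.

\section{Spin 3 as Example}\label{sec:three}

In the notation of \cite{BGPR}, the spin-3 generators of degree $\pm1$ are $\Jt_a,\Ht_a$. Those of degree $\pm2$ are the traceless parts of $\Gt_{ab},\Pt_{ab}$, and those of degree $0$ are the traces $\Gt_{cc},\Pt_{cc}$. Table \ref{tab:three} lists the five cores.

\begin{table}[H]
\centering
\begin{tabular}{lccl}
\toprule
Core & $Z(\fc)$ & Aligned procedures & Labels in \cite{BGPR}\\ \midrule
$\sA_1$ & $\emptyset$ & 4 & 1, 2, 5, 6\\
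$\sB_1^-$ & $\emptyset$ & 3 & 3, 7, 9\\
$\sA_2$ & $\{2\}$ & 12 & 4, 4a, 4b, 4c, 8, 8a, 8b, 10, 10a, 10b\\
$\sB_1^+$ & $\emptyset$ & 2 & none\\
$\sO$ & $\{2\}$ & 8 & none\\
\bottomrule
\end{tabular}
\caption{The 29 aligned procedures for $N=3$.}\label{tab:three}
\end{table}

Four of the 29 subalgebras contain no spin-3 generator. Their contractions have an abelian spin-3 part and were deliberately left out in \cite{BGPR}. The other 25 meet the requirements stated there, but eight of them are not among the 17 listed. Two have core $\sA_2$ and contain both traces:
\begin{equation}
\{\Jt,\Gt_{ab},\Pt_{cc}\},\qquad\{\Jt,\Pt_{ab},\Gt_{cc}\}.
\end{equation}
The remaining six have core $\sO$. They are obtained by adding one or both traces to $\{\Jt\}$ or to $\{\Jt,\Ht\}$. Adding only a trace was excluded in \cite{BGPR} on the grounds that the spin-3 part becomes abelian. However, the commutators
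\begin{equation}
[\Jt_a,\Gt_{cc}]=2\epsilon_{ab}\Gt_b,\qquad[\Jt_a,\Pt_{cc}]=2\epsilon_{ab}\Pt_b
\end{equation}
are of the form $[\fii,\fh]\subset\fii$ when the trace lies in $\fh$, and so they survive the limit.

There are also procedures that are not aligned. They arise because equivalent representations of $\Jt$ can mix. For AdS, the choice $\fc_+=\sB^-_1$, $\fc_-=\sO$ gives the chiral subalgebra $\{\Jt,\Ht,\Jt_a+\Ht_a\}$. None of these additions affects the actions constructed in \cite{BGPR}, which rest on procedures 1--6.

\section{Discussion}\label{sec:disc}

We have classified the kinematical contraction procedures of the spin-$N$ (A)dS algebras for all $N$, and completed the list for $N=3$. The number of aligned procedures grows exponentially with $N$, owing to the freedom in $\fz$. The number of cores, however, grows only linearly, and only four procedures preserve the existence of an invariant metric.

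The reductivity assumption for dS is a real restriction. Take any set of $T^l_m$ with $l\ge2$ and $m\ge N/2$. These matrices commute with each other, so together with $L_0$ they span a complex subalgebra of $\fsl(N,\C)$. Viewed as a real algebra, it is kinematical of speed-space type, and it is not reductive if the set is nonempty. We have not classified the non-reductive cases. They all break time reversal, and by theorem \ref{thm:CS} none of their contractions has an invariant metric.

It would be interesting to find the smallest metric extensions of the remaining algebras, and the asymptotic symmetries of the spin-$N$ Carroll theories. The method of appendix \ref{app:proof} may also be useful for higher spin superalgebras and for $\mathfrak{hs}[\lambda]$.

\appendix

\section{Conventions}\label{app:conv}

Matrix indices run over $0,\dots,N-1$, and $j=(N-1)/2$. With $\beta_i=(i+1)(N-1-i)$ we take
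\[
L_0=\sum_i(i-j)E_{ii},\qquad L_+=\sum_i\sqrt{\beta_i}\,E_{i+1,i},\qquad L_-=L_+^\dagger .
\]
The $T^l_m$ are real matrices, orthonormal for $\tr X^\dagger Y$, with $T^l_{-m}=(T^l_m)^\dagger$. In this basis $\tau(E_{ab})=-(-1)^{a-b}E_{N-1-b,N-1-a}$. We abbreviate $\lambda=l(l+1)$ and $\Lambda=L(L+1)$.

For $m\ge0$ put $d=N-m$, and write $X\in\fa_m$ as $X=\sum_{i=0}^{d-1}X_iE_{i+m,i}$. The $T^{l'}_m$ with $l'\le l$ (together with the identity if $m=0$) span the matrices $L_+^m\,p(L_0)$ with $\deg p\le l-m$. Hence
\begin{equation}\label{hahn}
(T^l_m)_i=\sqrt{\varrho_i}\;p_{l-m}(y_i),\qquad \varrho_i=\binom{i+m}{m}\binom{N-1-i}{m},\qquad y_i=i-\frac{d-1}{2},
\end{equation}
where the $p_k$ are the orthonormal (Hahn) polynomials of the weight $\varrho$ \cite{KLS}. Their zeros lie strictly between the end points, so $(T^l_m)_0\neq0$.

The weight is even in $y$, so $X=T^l_m$ satisfies $X_{d-1-i}=\eta X_i$ with $\eta=(-1)^{l-m}$. For $m\ge1$, the $T^l_m$ with a given parity of $l$ span all vectors with this symmetry. We call that span a \emph{parity class}. It is labelled either by $\eta$ or by its $\tau$-eigenvalue $\epsilon=-(-1)^m\eta$.

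For $m\ge1$ define
\begin{equation}
K_L(l,l';m)=\tr\big(T^{l'}_{-m}[T^L_0,T^l_m]\big)=\tr\big(T^L_0[T^l_m,T^{l'}_{-m}]\big).
\end{equation}
The operator $\ad T^L_0$ multiplies $X_i$ by $(T^L_0)_{i+m}-(T^L_0)_i$. This is a polynomial in $y_i$ of degree exactly $L-1$ and parity $(-1)^{L-1}$. Multiplication by $y$ is tridiagonal in the basis $p_k$, with nonzero off-diagonal entries. Thus $K_L$ is symmetric in $l,l'$, vanishes unless $l-l'\equiv L-1\pmod2$, and
\begin{equation}\label{band}
K_L(l,l';m)\ne0\qquad\text{if }|l-l'|=L-1 .
\end{equation}

Let $L$ be odd with $L\le\min(2l,N-1)$. By the commutation relations of tensor operators \cite[section 2.4]{VMK}, $K_L(l,l;m)$ is a nonzero multiple of
\[
\begin{pmatrix}L&l&l\\0&m&-m\end{pmatrix}\begin{Bmatrix}L&l&l\\ j&j&j\end{Bmatrix}.
\]
Both symbols obey three-term recursions in $L$ \cite{SG}. Up to nonzero factors they are the numbers $v_L$ and $u_L$, respectively, defined by $v_0=u_0=1$ and
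\begin{equation}\label{rec}
\begin{aligned}
v_{L+1}&=m\,v_L-b_Lv_{L-1},\qquad\qquad b_L=\frac{L^2(4\lambda+1-L^2)}{4(4L^2-1)},\\
u_{L+1}&=(\Lambda-2\lambda)\,u_L-4(N^2-L^2)\,b_L\,u_{L-1}.
\end{aligned}
\end{equation}

\section{Proof of Theorem 1}\label{app:proof}

Sections \ref{B1}--\ref{B4} prove proposition \ref{prop}. Section \ref{B5} determines the twists, and section \ref{B6} combines the two copies of $\fa$.

For a monomial subalgebra $\fk$ let $S_m=\{l:T^l_m\in\fk\}$. For $m\geq 1$ and $K_L(l,l';m)\ne0$, closure gives two rules:
\begin{enumerate}
\item[(R1)] if $l,l'\in S_m$, then $L\in S_0$;
\item[(R2)] if $L\in S_0$ and $l\in S_m$, then $l'\in S_m$.
\end{enumerate}
By \eqref{band} and (R2), if $L\ge2$ lies in $S_0$, then every $S_m$ is a union of residue classes modulo $L-1$ in $\{m,\dots,N-1\}$.

We call $\fk$ \emph{regular} if each $\fk_m$ with $m\ge1$ is zero, a parity class, or all of $\fa_m$. So $\fk$ is regular whenever $2\in S_0$ or $3\in S_0$. It is also regular whenever $N\le3$.

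\subsection{Zeros of the Structure Constants}\label{B1}

\begin{lemma}\label{lem:zeros}
Let $N\ge4$ and $1\le m\le l\le N-1$.
\begin{enumerate}
\item[(a)] $K_3(l,l;m)=0$ if and only if one of the following equations holds:
\[
\mathrm{(P1)}\quad 3\lambda=5m^2+1,\qquad\qquad \mathrm{(P2)}\quad 5\lambda=3N^2+3 .
\]
\item[(b)] The solutions of (P1) with $l\le m+5$ are $(l,m)=(1,1)$ and $(6,5)$. The only solution of (P2) with $l\ge N-12$ is $(N,l)=(7,5)$.
\item[(c)] If $N\ge8$ and $l\ge2$, then $K_L(l,l;m)\neq0$ for at least one $L\in\{3,5,7\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $l=1$ we have $K_3=0$, and (P1) holds. For $l\ge2$ the claim follows from \eqref{rec}, which gives
\[
v_3=\tfrac15\,m\,(5m^2+1-3\lambda),\qquad u_3=-\tfrac85\,\lambda(\lambda-2)(5\lambda-3N^2-3).
\]

(b) In (P1), the bound $5m^2+1\le3(m+5)(m+6)$ gives $m\le18$. Since $\lambda$ is even, $m$ is odd, and $m$ is also prime to 3. The values $m=1,5,7,11,13,17$ give $\lambda=2,42,82,202,282,482$. Only the first two have the form $l(l+1)$.

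In (P2) we have $N\le51$, because $5(N-12)(N-11)>3N^2+3$ for $N\ge52$. Moreover $N$ is odd and $N\equiv\pm2\pmod5$. The values $N=7,13,17,23,27,33,37,43,47$ give
\[
\lambda=30,\ 102,\ 174,\ 318,\ 438,\ 654,\ 822,\ 1110,\ 1326 .
\]
Only the first has the form $l(l+1)$.

(c) Suppose that all three vanish. Neither (P1) nor (P2) has a solution with $2\le l\le4$ and $N\ge8$. So $l\ge5$ and $\lambda\ge30$. In the range needed, all coefficients in \eqref{rec} are then nonzero, including $\Lambda-2\lambda$ for $L=4,6$.

Two consecutive members of either sequence cannot vanish, as the recursion would then give $v_0=0$ or $u_0=0$. It follows that neither sequence can vanish at both $3$ and $5$, or at both $5$ and $7$. Since $v_Lu_L=0$ for $L=3,5,7$, we must have $v_3=v_7=0$ or $u_3=u_7=0$.

In the first case $v_5\ne0$. The identity $m^2v_5=v_7+(b_5+b_6)v_5+b_4b_5v_3$ gives
\[
m^2=b_5+b_6<\Big(\frac{25}{99}+\frac{36}{143}\Big)\lambda<\frac{3\lambda-1}{5},
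\]
which contradicts (P1).

In the second case $u_4\neq0$ and $N^2=(5\lambda-3)/3$. Three steps of the recursion give
\begin{align*}
\frac{u_7}{u_4}={}&(20-2\lambda)(30-2\lambda)(42-2\lambda)-\frac{100}{297}(42-2\lambda)(5\lambda-78)(\lambda-6)\\
&-\frac{12}{143}(20-2\lambda)(5\lambda-111)(4\lambda-35)\\
={}&-\frac{112}{351}(\lambda-12)(\lambda-30)(4\lambda-105).
\end{align*}
This is nonzero, because $N\ge8$ implies $\lambda>30$.
\end{proof}

\subsection{Irregular Subalgebras}\label{B2}

\begin{lemma}\label{lem:irr}
If $\fk$ is not regular, then its part of nonzero degree is that of $\fsl_2$ or of one of the $\sE_M$.
\end{lemma}

\begin{proof}
We have $N\ge4$ and $2,3\notin S_0$. By (R1), every $l\in S_m$ with $m\ge1$ satisfies (P1) or (P2). Hence $|S_m|\le2$. If only $l=1$ occurs, we have $\fsl_2$. So assume that some $l\ge2$ occurs. Lemma \ref{lem:zeros}(b) then excludes $N=4,5,6$.

\emph{The case $N\ge8$.} By lemma \ref{lem:zeros}(c) and (R1), $S_0$ contains $5$ or $7$. So all $S_m$ are unions of residue classes modulo $4$, or all are unions of classes modulo $6$. Since $|S_m|\le2$, every $l\in S_m$ has $l\ge N-12$. This excludes (P2), so $|S_m|\le1$. That in turn gives $l\le m+5$ and $l\ge N-6$.

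The only possibility left is $S_5=\{6\}$, with all other $S_m$ ($m\geq1$) empty and $N\le12$. For $N=8$ this is regular. For $9\le N\le12$ put $X=T^6_5$. Closure requires $[[X,X^\dagger],X]\propto X$. In components, $\xi_i=2X_i^2-X_{i+5}^2-X_{i-5}^2$ must be the same for all $i$ with $X_i\ne0$, where entries out of range are zero. By \eqref{hahn} we have $X_i^2\propto y_i^2\varrho_i$, so up to normalization
\begin{center}
\begin{tabular}{rll}
\toprule
$N$ & $(X_i^2)$ & $(\xi_0,\xi_1)$\\ \midrule
9 & $(4,1,1,4)$ & $(8,2)$\\
10 & $(3,2,0,2,3)$ & $(6,4)$\\
11 & $(75,81,14,14,81,75)$ & $(75,162)$\\
12 & $(11,16,7,0,7,16,11)$ & $(6,21)$\\
\bottomrule
\end{tabular}
\end{center}
The condition fails in each case.

\emph{The case $N=7$.} The allowed pairs $(l,m)$ are $(1,1)$, $(6,5)$ and $(5,m)$. For $l=5$ we have $u_3=0$, hence $u_5\ne0$. Also $v_5=\frac13m(3m^4-95m^2+572)$ is nonzero for $m=1,\dots,5$. So $K_5(5,5;m)\neq0$. If any pair $(5,m)$ occurs, then $5\in S_0$, and $S_1$ is either empty or $\{1,5\}$.

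Suppose that $6\in S_5$. Then $5\notin S_5$, since otherwise $2\in S_0$. Also $S_1$ is empty, since otherwise $L_-\in\fk$ and $6\in S_4$. For $n=2,3,4$ the commutator $[T^6_5,T^5_{-n}]$ has the nonzero matrix entry $(T^6_5)_0(T^5_n)_0$ at position $(5,n)$. It is odd under $\tau$, so it would produce an even $l$ in degree $5-n$. Hence $S_n$ is empty for these $n$, and $\fk$ is regular.

Otherwise the part of nonzero degree lies in the span of $l=1$ and $l=5$. This span is $G_2$, graded by the height of roots \cite{Racah,Dynkin}. If $S_1\ne\emptyset$, then $\fk$ contains the root vectors of the simple roots and their negatives, and hence all of $G_2$.

If $S_1=\emptyset$, the available generators $T^5_2,\dots,T^5_5$ are root vectors for $\alpha+\beta$, $2\alpha+\beta$, $3\alpha+\beta$ and $3\alpha+2\beta$. The difference of any two of these roots is a root, except for heights 2 and 4, whose sum is not a root either. Any other pair therefore generates height 1. The possible sets of degrees are thus $\{2\}$, $\{3\}$, $\{4\}$, $\{5\}$ and $\{2,4\}$. The sets $\{4\}$ and $\{5\}$ give regular subalgebras, and the others are those of the $\sE_M$.
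\end{proof}

\subsection{Regular Subalgebras}\label{B3}

\begin{lemma}\label{lem:sum}
Let $\fk$ be regular, with $\fk_m\neq0$ and $\fk_n\neq0$ for some $m\ge n\ge1$.
\begin{enumerate}
\item[(a)] If $m>n$, then $\fk_{m-n}\neq0$. If $\fk_m$ and $\fk_n$ are parity classes with $\tau$-eigenvalues $\epsilon_m$ and $\epsilon_n$, then $\fk_{m-n}$ contains the class with eigenvalue $\epsilon_m\epsilon_n$.
\item[(b)] If $m+n\le N-1$, then $[\fk_n,\fk_m]\ne0$, with two exceptions. In the first, $m+n=N-1$ and both spaces are parity classes with the same $\eta$. In the second, $m=n$, the space $\fk_n$ is the class $\eta=-1$, and $(N,n)=(4,1)$ or $(7,2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X\in\fk_m$ and $Y\in\fk_n$. The only constraints on the entries of $X$ and $Y$ are the reflection symmetries of the parity classes. In particular, an entry vanishes identically only if it is the middle entry of a class with $\eta=-1$.

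(a) The matrix $[X,Y^\dagger]$ has entry $-X_0Y_{m-n}$ at position $(m-n,0)$, and entry $X_0Y_0-X_nY_m$ at position $(m,n)$. The last term is absent if $m+n\ge N$. The first entry can be made nonzero unless $\fk_n$ has $\eta=-1$ and $2(m-n)=N-1-n$.

In that case the second entry can be made nonzero by choosing $Y_m=0$, unless $Y_m$ is the last entry of $Y$. This happens only for $m=2n$ and $N=3n+1$. The second entry is then $(X_0+X_n)Y_0$, which vanishes identically only if $\fk_m$ has $\eta=-1$. But then $\epsilon_m=1$ and $\fk_{m-n}=\fk_n$, so the claim holds anyway. In all other cases the commutator is nonzero, and the claim follows by applying $\tau$.

(b) We have $[Y,X]_i=Y_{i+m}X_i-X_{i+n}Y_i$. The entry $i=0$ can be made nonzero if $Y_0,Y_m$ are independent, or if $X_0,X_n$ are independent. If $m+n=N-1$ and neither pair is independent, this entry is $(\eta_n-\eta_m)X_0Y_0$. This gives the first exception.

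If $m+n<N-1$ and neither pair is independent, then $Y_m$ and $X_n$ are both vanishing middle entries. So $2m+n=2n+m=N-1$, which means $m=n$, $N=3n+1$ and $\eta=-1$. For $n\ge3$ the entries with indices $1$ and $n+1$ are independent, so the entry $i=1$ can be made nonzero. For $n=1$ and $n=2$ the vectors have the form $(x,0,-x)$ and $(x,x',0,-x',-x)$, and all commutators vanish.
\end{proof}

Now let $\fk$ be regular with some $\fk_m\ne0$, $m\geq 1$, and let $n$ be its lowest positive degree. By lemma \ref{lem:sum}(a), its positive degrees are $n,2n,\dots,rn$ for some $r$.

If some $S_m$ contains both parities, then $2\in S_0$ by (R1). Every nonzero $\fk_m$ is then all of $\fa_m$. Lemma \ref{lem:sum}(b) gives $(r+1)n\ge N$, and we obtain the part of nonzero degree of $\sA_n$.

Otherwise every nonzero $\fk_m$ is a parity class, and lemma \ref{lem:sum}(a) gives $\epsilon_{sn}=\epsilon^s$ with $\epsilon=\epsilon_n$. By lemma \ref{lem:sum}(b), either $(r+1)n\ge N$ or one of the two exceptions occurs. In the first exception $(r+1)n=N-1$ and $\epsilon^{r+1}=(-1)^{N-1}$. Since $T^{N-1}_{N-1}$ has $\tau$-eigenvalue $(-1)^N$, this degree is absent from $\sB^\epsilon_n$ too. We thus obtain $\sB_n^\epsilon$, or $\sA_{N-1}$ if $n=N-1$, or $\sC$ in the second exception.

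Together with lemma \ref{lem:irr}, this shows that the part of nonzero degree of every monomial subalgebra appears in table \ref{tab:cores}.

Conversely, each entry of that table occurs. The algebra $\bigoplus_r\fa_{rn}$ is closed, and so is its subalgebra fixed by $\tau R_\epsilon$. These give $\sA_n$ and $\sB_n^\epsilon$. The cases $\sC$ arise from $\sB^-_1$ ($N=4$) and $\sB_2^+$ ($N=7$) by omitting degrees $\pm2n$, which is allowed by lemma \ref{lem:sum}(b). The $\sE_M$ are root subalgebras of $G_2$.

\subsection{Generators of Degree Zero}\label{B4}

Fix the part of nonzero degree, and consider $T^L_0$ with $L\ge2$. There are three possibilities.
\begin{itemize}
\item It does not preserve this part. Then it cannot lie in $\fk$.
\item It preserves this part and acts nontrivially. Then $K_L(l,l';m)\ne0$ for some $l,l'\in S_m$, and it must lie in $\fk$ by (R1).
\item It commutes with this part. Then it never appears in a commutator, and it can be included or omitted freely.
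\end{itemize}
For $\sA_n$ every $T^L_0$ preserves the part of nonzero degree. For the other cores each $S_m$ has a single parity. An even $L$ changes the parity of $l$, so it preserves this part only if it commutes with it. All odd $L$ preserve it for $\sB^\epsilon_n$ and $\sC$. By \eqref{band}, the odd $L$ that preserve it are $L=1$ for $\fsl_2$ and $L=1,5$ for $\sE_M$. To finish the proof of proposition \ref{prop}, it remains to show that table \ref{tab:Z} lists the commuting $T^L_0$.

This is clear for $\sO$. For the other cores put $d=N-n$. Let $Q_i$ be the entries of $T^L_0$, normalized by $Q_0=1$, so that $Q_{N-1-i}=(-1)^LQ_i$. The Casimir equation for $T^L_0$ reads
\begin{equation}\label{diff}
\beta_i(Q_{i+1}-Q_i)-\beta_{i-1}(Q_i-Q_{i-1})=-\Lambda Q_i .
\end{equation}
It gives
\begin{equation}\label{Q12}
Q_1=1-\frac{\Lambda}{N-1},\qquad Q_2=1-\frac{2\Lambda}{N-1}+\frac{\Lambda(\Lambda-2)}{2(N-1)(N-2)} .
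\end{equation}
The generator $T^L_0$ commutes with $\fc_n$ if and only if $Q_{i+n}=Q_i$ for all $i$ in the support of $\fc_n$.

This support is $\{0,\dots,d-1\}$, except that the middle index is missing when $d$ is odd and all of $\fc_n$ has $\eta=-1$. That is clear for parity classes and for $L_+$. For $T^5_2$ and $T^5_3$ at $N=7$, it follows from $(T^l_m)_0\neq0$ and orthogonality to $T^3_2$ and $T^3_3$.

For even $L$ the condition at the middle index holds automatically. Whenever the condition holds for all $i$, the generator $T^L_0$ commutes with all $\fa_{rn}$. We now go through the values of $d$.

\emph{$d=1$.} The condition is $Q_{N-1}=Q_0$, which says that $L$ is even.

\emph{$d=2$.} The condition is $Q_1=(-1)^L$. This says that $L$ is odd and $\Lambda=2N-2$.

\emph{$d=3$.} The outer indices give $Q_2=(-1)^L$. For even $L$ this is $\Lambda=4N-6$. For odd $L$ it is $(\Lambda-2N+2)(\Lambda-2N+4)=0$. If the middle index is in the support, an odd $L$ also needs $Q_1=0$, that is $\Lambda=N-1$. This is incompatible with the previous equation, since $N\ge4$.

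The middle index is missing exactly when $S_n=\{N-2\}$. In that case an odd solution $L\ge3$ needs $N\ge7$, so $2n>N-1$ and there is no higher degree to check. The core $\sC$ at $N=4$ has no solutions.

\emph{$d\ge4$, with $0,1,2$ in the support.} Subtract \eqref{diff} at $i=1$ from \eqref{diff} at $i=n+1$. Using $\beta_{i+n}-\beta_i=n(d-2-2i)$, we get
\[
(d-2)(Q_1-Q_0)=(d-4)(Q_2-Q_1).
\]
But \eqref{Q12} gives
\[
\frac{Q_2-Q_1}{Q_1-Q_0}=1-\frac{\Lambda-2}{2N-4}<1 .
\]
So there is no solution. This also covers $d=5$ with even $L$.

\emph{$d=5$, with $L$ odd and the middle index missing.} The conditions are $Q_4=-1$ and $Q_3=-Q_1$. Put $q=Q_1$ and $t=Q_2$, so that $\Lambda=(N-1)(1-q)$ and $q\ne1$. The sum of \eqref{diff} at $i=1$ and $i=3$, and \eqref{diff} at $i=2$, give respectively
\[
(5N-13)\,t=(N-5)(3-4q),\qquad(\Lambda-5N+13)\,t=(N-5)\,q .
\]
Since $N\ge6$, eliminating $t$ gives $(1-q)\big[(N-1)(3-4q)-3(5N-13)\big]=0$. Therefore
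\[
q=-\frac{3(N-3)}{N-1},\qquad t=\frac{3(N-5)}{N-1},\qquad\Lambda=4N-10 .
\]
Equation \eqref{diff} at $i=1$ reads $2(N-2)(t-q)=-\Lambda(1+q)$, and now gives $\Lambda=6N-12$. The two values of $\Lambda$ disagree, so there is no solution.

This establishes table \ref{tab:Z} and proves proposition \ref{prop}.

\subsection{Twists}\label{B5}

\begin{lemma}\label{lem:twist}
The automorphisms of a core $\fc$ that fix $L_0$ and have the form $\varphi(T^l_m)=\gamma^l_mT^l_m$ are exactly its twists.
\end{lemma}

\begin{proof}
Let $\fc\ne\sO$. For generators of $\fc$ with $m\geq1$ and $K_L(l,l';m)\ne0$ we have
\begin{equation}\label{gam}
\gamma^{l'}_m=\gamma^L_0\,\gamma^l_m,\qquad\gamma^l_m=\gamma^L_0\,\gamma^{l'}_m,\qquad\gamma^l_m\,\gamma^{l'}_{-m}=\gamma^L_0 .
\end{equation}
Taking $L=1$ gives $\gamma^l_{-m}=1/\gamma^l_m$. We first show that $\gamma^l_m$ is independent of $l$ for $m\neq0$, possibly after composing with $\tau$. There is something to prove only if some $S_m$ has two or more elements.

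For $\sA_n$ with $n\le N-2$, equation \eqref{gam} gives $\gamma^2_0=\pm1$. Composing with $\tau$ if necessary, we may take $\gamma_0^2=1$. Then $\gamma^{l+1}_m=\gamma^l_m$.

For $\sB^\epsilon_n$ and $\sC$, take an $S_m$ with at least two elements. Then $3\in S_0$. If $K_3(l,l;m)$ vanished for all $l\in S_m$, this parity class would have exactly two elements, both at least $N-4$. One would solve (P1) and the other (P2). Lemma \ref{lem:zeros}(b) would give $N=7$ and $S_m=\{3,5\}$, but $l=3$ does not solve (P1). So some $K_3(l,l;m)$ is nonzero. Hence $\gamma^3_0=1$, and $\gamma^{l+2}_m=\gamma^l_m$ in every degree.

For $G_2$, the inequality $K_5(5,5;1)\ne0$ gives $\gamma^5_0=1$, and then $\gamma^5_1=\gamma^1_1$.

Thus $\varphi$ acts by a scalar $\gamma_m$ on each $\fc_m$ with $m\ne0$. By \eqref{gam} it fixes $\fc_0$ pointwise, since every $T^L_0\in\fc$ acts nontrivially. Furthermore, $\gamma_{m+n}=\gamma_m\gamma_n$ whenever $[\fc_n,\fc_m]\ne0$. By lemma \ref{lem:sum}(b) and the root system of $G_2$, this commutator is nonzero whenever $m$ and $m+n$ are positive degrees of $\fc$, except for the three special cores. So $\varphi=R_\gamma$ apart from these.

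A special core has only the degrees $0,\pm n,\pm2n$, and $[\fc_n,\fc_n]=0$. Invariance of the trace form gives $[\fc_{2n},\fc_{-n}]=0$. The generators of degrees $\pm n$ therefore commute with those of degrees $\pm2n$, and $\gamma_n$ and $\gamma_{2n}$ are free.
\end{proof}

\subsection{Combining the Two Copies}\label{B6}

Let $\fh$ be kinematical. It is graded by spin and contains $\Jt$, so $\fh_\C=\bigoplus\fh^l_m$ with $\fh^l_m\subset\C T^l_m\oplus\C T^l_m$. Its projections $\fk_\pm\subset\fa$ are thus subalgebras that are spanned by tensor operators and contain $L_0$.

Let $\rho$ be the conjugation of $\fa$ that fixes $\fa_\R$. It maps $T^l_m$ to a multiple of $T^l_{-m}$. The conjugation of $\fg_\C$ is
\[
(X,Y)\mapsto(\rho X,\rho Y)\quad\text{(AdS)},\qquad(X,Y)\mapsto(\rho Y,\rho X)\quad\text{(dS)}.
\]
For AdS, reality shows that $\fk_\pm$ are monomial. For dS the same conclusion holds in each of the following cases.
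\begin{itemize}
\item If $\fh$ is aligned, then $\fk_+=\fk_-=\rho\fk_+$.
\item If $\fh$ is of space-time or speed-time type, then $\fk_\pm$ are $\fsl_2$-modules.
\item If $\fh$ is reductive, so are $\fk_\pm$. Any $T^l_m\in\fk_\pm$ with $m\neq0$ lies in the semisimple derived algebra, on which the trace form is nondegenerate. As $T^l_m$ pairs only with $T^l_{-m}$, the latter lies in $\fk_\pm$.
\end{itemize}
By proposition \ref{prop}, the algebras $\fk_\pm$ have cores $\fc_\pm$. The rest of the argument is a graded version of Goursat's lemma.

Suppose first that $\Ht\in\fh$. Then $(L_0,0)\in\fh_\C$, so every $\fh^l_m$ with $m\ne0$ is the direct sum of its two projections. Taking commutators and their spin components, we find $\fc_+\oplus\fc_-\subset\fh_\C$. The remaining generators have degree zero, and their components are labelled by $Z(\fc_\pm)$. The spin-2 part is $\{\Jt,\Ht\}$ exactly when neither core contains $L_\pm$. This is case (I). For dS, conjugation exchanges the two summands, so $\fc_+=\fc_-$.

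Suppose next that $\Ht\notin\fh$. The set $\{X:(X,0)\in\fh_\C\}$ is an ideal of $\fk_+$ that is spanned by tensor operators and does not contain $L_0$. It contains no $T^l_m$ with $m\neq0$, because $[T^l_m,T^l_{-m}]$ has a component along $L_0$. Being an ideal contained in degree zero, it is central in $\fk_+$. The same holds for the second summand.

Hence $\fc_+=\fc_-=\fc$, and for each $T^l_m\in\fc$ the space $\fh^l_m$ is a line that projects onto both summands. These lines form the graph of an automorphism $\varphi$ of $\fc$, which is a twist by lemma \ref{lem:twist}. The remaining generators are labelled by $Z(\fc)$.

The graph is stable under conjugation if and only if $\overline{\gamma^l_m}=\gamma^l_{-m}$ for AdS, and $\overline{\gamma^l_m}\,\gamma^l_{-m}=1$ for dS. Since $\gamma^l_{-m}=1/\gamma^l_m$, the parameters have modulus one for AdS and are real for dS. If $L_\pm\in\fc$, the spin-2 part contains $(L_+,\gamma L_+)$. It is then one of the four allowed subalgebras exactly when $\gamma=\pm1$. This is case (II).

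Conversely, every space listed in the theorem is a real kinematical subalgebra, because $\fz$ is abelian and commutes with the cores. It is reductive, because the cores are closed under taking adjoints and $\fz$ is central. This also proves the last assertion of the theorem. Finally, $\fh$ determines the cores, the twist and $\fz$, so no subalgebra is listed twice.\hfill$\square$

\begin{thebibliography}{99}
\bibitem{BLL} H.~Bacry and J.-M.~L\'evy-Leblond, \emph{Possible kinematics}, J.\ Math.\ Phys.\ {\bf 9} (1968) 1605.
\bibitem{IW} E.~In\"on\"u and E.~P.~Wigner, \emph{On the contraction of groups and their representations}, Proc.\ Nat.\ Acad.\ Sci.\ {\bf 39} (1953) 510.
\bibitem{HR} M.~Henneaux and S.-J.~Rey, \emph{Nonlinear $W_\infty$ as asymptotic symmetry of three-dimensional higher spin AdS gravity}, JHEP {\bf 12} (2010) 007, arXiv:1008.4579.
\bibitem{CFPT} A.~Campoleoni, S.~Fredenhagen, S.~Pfenninger and S.~Theisen, \emph{Asymptotic symmetries of three-dimensional gravity coupled to higher-spin fields}, JHEP {\bf 11} (2010) 007, arXiv:1008.4744.
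\bibitem{BGPR} E.~Bergshoeff, D.~Grumiller, S.~Prohazka and J.~Rosseel, \emph{Three-dimensional spin-3 theories based on general kinematical algebras}, JHEP {\bf 01} (2017) 114, arXiv:1612.02277.
\bibitem{Prohazka} S.~Prohazka, \emph{Chern--Simons holography: boundary conditions, contractions and double extensions for a journey beyond anti-de Sitter}, arXiv:1710.11110.
\bibitem{PR} S.~Prohazka and M.~Riegler, \emph{Higher spins without (anti-)de Sitter}, Universe {\bf 4} (2018) 20, arXiv:1710.11105.
\bibitem{CHR} P.~Concha, C.~Henr\'iquez-Baez and E.~Rodr\'iguez, \emph{Non-relativistic and ultra-relativistic expansions of three-dimensional spin-3 gravity theories}, arXiv:2208.01013.
\bibitem{CPS} R.~Caroca, D.~M.~Pe\~nafiel and P.~Salgado-Rebolledo, \emph{Non-relativistic spin-3 symmetries in 2+1 dimensions from expanded/extended Nappi--Witten algebras}, arXiv:2208.00602.
\bibitem{AF} T.~Andrzejewski and J.~Figueroa-O'Farrill, \emph{Kinematical Lie algebras in 2+1 dimensions}, arXiv:1802.04048.
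\bibitem{MPS} J.~Matulich, S.~Prohazka and J.~Salzer, \emph{Limits of three-dimensional gravity and metric kinematical Lie algebras in any dimension}, JHEP {\bf 07} (2019) 118, arXiv:1903.09165.
\bibitem{CP} A.~Campoleoni and S.~Pekar, \emph{Carrollian and Galilean conformal higher-spin algebras in any dimensions}, arXiv:2110.07794.
\bibitem{flat1} H.~Afshar, A.~Bagchi, R.~Fareghbal, D.~Grumiller and J.~Rosseel, \emph{Spin-3 gravity in three-dimensional flat space}, Phys.\ Rev.\ Lett.\ {\bf 111} (2013) 121603.
\bibitem{flat2} H.~A.~Gonz\'alez, J.~Matulich, M.~Pino and R.~Troncoso, \emph{Asymptotically flat spacetimes in three-dimensional higher spin gravity}, JHEP {\bf 09} (2013) 016, arXiv:1307.5651.
\bibitem{Racah} G.~Racah, \emph{Theory of complex spectra.\ IV}, Phys.\ Rev.\ {\bf 76} (1949) 1352.
\bibitem{Dynkin} E.~B.~Dynkin, \emph{Semisimple subalgebras of semisimple Lie algebras}, Mat.\ Sbornik {\bf 30} (1952) 349.
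\bibitem{Martin} X.~Martin, \emph{Fuzzy orbifolds}, arXiv:hep-th/0405060.
\bibitem{MR} A.~Medina and P.~Revoy, \emph{Alg\`ebres de Lie et produit scalaire invariant}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup.\ {\bf 18} (1985) 553.
\bibitem{KLS} R.~Koekoek, P.~A.~Lesky and R.~F.~Swarttouw, \emph{Hypergeometric Orthogonal Polynomials and Their $q$-Analogues}, Springer (2010).
\bibitem{VMK} D.~A.~Varshalovich, A.~N.~Moskalev and V.~K.~Khersonskii, \emph{Quantum Theory of Angular Momentum}, World Scientific (1988).
\bibitem{SG} K.~Schulten and R.~G.~Gordon, \emph{Exact recursive evaluation of $3j$- and $6j$-coefficients for quantum-mechanical coupling of angular momenta}, J.\ Math.\ Phys.\ {\bf 16} (1975) 1961.
\end{thebibliography}

\end{document}
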